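# Improved inference for bilinear estimands and indirect effects: a finite-sample Wilks inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study confidence intervals for an inner product, or any other bilinear function, of two independently estimated parameter vectors. The leading example is the indirect effect of a treatment through several mediators. Wilks' theorem fails for such estimands near points where the gradient vanishes. We prove that its conclusion survives as an inequality: for Gaussian estimates, the likelihood ratio statistic is stochastically no larger than $\chi^2_1$, in every dimension and at every parameter value. The usual profile likelihood interval therefore has guaranteed coverage, and we show that its expected length is everywhere within a constant factor of the best possible. The inequality is special to two blocks of parameters and fails at every level for three. Lastly, we obtain a finite-sample interval for the indirect effect in the Gaussian linear mediation model, with unknown variances and any number of mediators for which least squares leaves a residual degree of freedom.

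## 1 Introduction

Many scientific quantities are built by multiplying the results of two separate estimation steps. The indirect effect of a treatment is the inner product of its effects on the mediators with the effects of the mediators on the outcome. Surrogate index estimates (Athey et al., 2019) and measures of genetic relatedness (Guo et al., 2019) have the same form. Inference is difficult when both factors are small relative to their noise. The estimate is then far from normal or has a variance that the delta method misjudges, and its distribution depends on parameters that cannot be estimated consistently. We show that the ordinary profile likelihood interval, with its ordinary critical value, (i) covers with at least the nominal probability regardless of the dimension or the size of the factors, and (ii) has expected length of the optimal order at every parameter value.

Most work on this problem comes from mediation analysis. The delta method interval of Sobel (1982) can undercover, which led to resampling intervals (MacKinnon et al., 2004; Preacher and Hayes, 2008) and profile likelihood intervals (Cheung, 2007). These were assessed by simulation. More refined theory addresses the hypothesis of no indirect effect (van Garderen and van Giersbergen, 2020; He et al., 2024). With high-dimensional mediators, existing methods either exclude the degenerate case (Zhou et al., 2020) or enlarge the variance by a tuning parameter (Lin et al., 2023).

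A second line of work treats singular hypotheses in general. Likelihood ratio statistics have nonstandard limits at singular points, and chi-square calibration can err in either direction (Drton, 2009). Projecting a joint confidence ellipsoid is always valid, but it uses as many degrees of freedom as there are parameters. Andrews and Mikusheva (2016) reduce this cost when the null set has small curvature, which is not the case near a vanishing gradient. The closest result to ours is that of Bei and Navjeevan (2026). For functions of *two scalar* parameters with an indefinite Hessian, they give conditions under which the $\chi^2_1$ critical value is uniformly valid. For general functions they use a separate calibration. To our knowledge, whether the $\chi^2_1$ critical value is valid for a product of vectors has remained open, even with two mediators.

Our starting point is an idea from doubly robust estimation. When an estimator depends on two sources of randomness, Shin and Antonelli (2021), extending Antonelli et al. (2022), freeze each source in turn, measure the variability due to the other, and add the two. For estimators that factor as an inner product, they argue that this sum is on average between the true variance and twice the true variance. This is a two-block form of the inequality of Efron and Stein (1981). It concerns an expected variance and does not imply coverage.

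In this paper, we use this sum to bound the length of the interval, and we prove coverage by working with the null hypothesis itself. Freezing the blocks one at a time decomposes the problem exactly into problems in the plane, each centered on the null set. This settles the question above in every dimension. The planar inequality that we then use overlaps with the result of Bei and Navjeevan (2026). We prove it in full but claim no novelty for it. The decomposition is an elementary relative of localization methods in convex geometry (Lovász and Simonovits, 1993; Eldan, 2013), and our main inequality is a real analogue of the tube inequality of Klartag (2018) for zero sets of holomorphic maps. Davezies et al. (2025) also condition on one block, to study a Wald-type test under two-way clustering, and they show that this test can fail when both linear terms and the interaction matter. Our result includes that regime.

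## 2 Estimands and Identifying Assumptions

Our target is $\theta=q(\mu,\nu)$, where $\mu\in\mathbb R^{p_1}$ and $\nu\in\mathbb R^{p_2}$ are unknown and
$$q(x,y)=x^TAy+a^Tx+b^Ty+q_0$$
is known and nonconstant. We call such a function bi-affine, since it is affine in each argument when the other is held fixed. We place no restriction on $A$, $a$, $b$ or the dimensions.

In mediation analysis, $\mu$ contains the effects of the treatment on the mediators, and $\nu$ contains the effects of the mediators on the outcome. Under linear models without interactions and the usual assumptions of no unmeasured confounding, $\mu^T\nu$ is the natural indirect effect (VanderWeele and Vansteelandt, 2014). Other choices of $A$ give the sum of the path products over a subset of mediators, or a contrast between two paths.

**Assumption 1 (Independent Gaussian blocks).** The estimates $\hat\mu\sim N(\mu,\Sigma_1)$ and $\hat\nu\sim N(\nu,\Sigma_2)$ are independent, and $\Sigma_1,\Sigma_2$ are known and positive definite.

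Independence is natural when the blocks come from different samples or from different factors of one likelihood. We relax normality in Corollary 1 and treat unknown variances exactly in Section 5. Throughout, $\Phi$ and $\varphi$ are the standard normal distribution function and density, $\alpha\in(0,1)$, and $z=\Phi^{-1}(1-\alpha/2)$.

## 3 Methodology

### 3.1 Estimation and Inferential Strategy

The estimator $\hat\theta=q(\hat\mu,\hat\nu)$ is unbiased. Let $\tilde A=\Sigma_1^{1/2}A\Sigma_2^{1/2}$, and let $\kappa$ be its largest singular value. The variance of $\hat\theta$ is $V=V_1+V_2+V_{12}$, where
$$V_1=(A\nu+a)^T\Sigma_1(A\nu+a),\qquad V_2=(A^T\mu+b)^T\Sigma_2(A^T\mu+b),\qquad V_{12}=\|\tilde A\|_F^2 .$$

Let $\hat V_1$ and $\hat V_2$ be the plug-in versions of $V_1$ and $V_2$. Under a flat prior, $\hat V_1$ is the posterior variance of $q(\mu,\hat\nu)$ with $\hat\nu$ frozen. Likewise, $\hat V_2$ is the variance of its posterior mean when $\hat\nu$ is redrawn and the posterior is frozen. Their sum $\hat V=\hat V_1+\hat V_2$ is thus the estimator of Shin and Antonelli (2021) in this setting, and
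$$V\le E\hat V=V+V_{12}\le 2V. \tag{1}$$

Despite (1), the interval $\hat\theta\pm z\hat V^{1/2}$ can undercover, as we show in Section 4.1. We instead let the two blocks move together under a shared budget. Define
$$d(x,y)=(x-\hat\mu)^T\Sigma_1^{-1}(x-\hat\mu)+(y-\hat\nu)^T\Sigma_2^{-1}(y-\hat\nu).$$
The likelihood ratio statistic for the value $t$ is $\Lambda(t)=\min\{d(x,y):q(x,y)=t\}$, and the corresponding confidence set is
$$I(c)=\{t:\Lambda(t)\le c^2\}=\{q(x,y):d(x,y)\le c^2\}. \tag{2}$$
This is a compact interval. Each endpoint optimizes a quadratic function over an ellipsoid, so it can be found globally from one matrix decomposition and a scalar search (Moré and Sorensen, 1983).

### 3.2 Properties of the Confidence Interval

Our main result is that one degree of freedom always suffices.

**Theorem 1.** *Under Assumption 1, for every $(\mu,\nu)$ and every $c>0$,*
$$P\{\Lambda(\theta)>c^2\}\le P(\chi^2_1>c^2).$$
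*In particular, $P\{\theta\in I(z)\}\ge1-\alpha$. The infimum of this coverage probability over $(\mu,\nu)$ equals $1-\alpha$.*

The proof is in Appendix A, and its idea is as follows. With the second block frozen at $\nu$, the function $q$ is affine in the first block, so only one direction of the error $\hat\mu-\mu$ changes its value. Removing the error in that direction gives a point that is still on the null set. We freeze the first block at this new point and repeat the step for the second block. What remains is two independent standard normal errors and a rectangular hyperbola through their mean. The hyperbola is random, but it is independent of those two errors.

Since distance to a set is a Lipschitz function, the result is stable under approximate normality.

**Corollary 1.** *Let $\zeta=(\mu,\nu)$, let $\hat\zeta$ be any estimate of it, and let $\Omega=\operatorname{diag}(\Sigma_1,\Sigma_2)$. Let $\hat\Omega$ be a positive definite estimate of $\Omega$, and let $0<\epsilon<1$. Suppose that the law of $\Omega^{-1/2}(\hat\zeta-\zeta)$ is within Prokhorov distance $\epsilon$ of the standard normal law, and that $P\{\hat\Omega\succeq(1-\epsilon)^2\Omega\}\ge1-\epsilon$. Then the interval $I(z)$ computed with $\hat\Omega$ misses $\theta$ with probability at most $2\Phi\{\epsilon-(1-\epsilon)z\}+2\epsilon$.*

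The bound does not involve $q$. In fixed dimension, a uniform central limit theorem with block diagonal covariance and a uniformly ratio-consistent covariance estimate therefore give uniformly valid inference. No pretest or tuning parameter is needed.

### 3.3 Theoretical Justification for the Interval Length

Guaranteed coverage would be of little use if the interval were very wide. The next result, proved in Appendix B, rules this out.

**Theorem 2.** *Under Assumption 1, the following hold.*

*(i) Each endpoint of $I(c)$ is within $c^2\kappa/2$ of the corresponding endpoint of $\hat\theta\pm c\hat V^{1/2}$.*

*(ii) The expected length of $I(z)$ is at most $(2\sqrt2\,z+z^2)V^{1/2}$. If $\alpha\le1/4$, any interval with coverage at least $1-\alpha$ at all $(\mu,\nu)$ has expected length at least $V^{1/2}/300$ at every $(\mu,\nu)$.*

*(iii) Along any sequence of problems with $V_{12}/V\to0$, the coverage of $I(z)$ tends to $1-\alpha$, and its length divided by $2zV^{1/2}$ tends to one in probability.*

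Part (i) and Theorem 1 show that the closed-form interval
$$\hat\theta\pm\left(z\hat V^{1/2}+z^2\kappa/2\right) \tag{3}$$
is also valid. One known correction term thus turns the sum of the two frozen variances into a finite-sample confidence statement. Part (iii) shows that nothing is lost, to first order, when the linear terms dominate.

### 3.4 Estimands with More than Two Blocks

Longer causal chains lead to functions that are affine in each of $K$ blocks separately. We define $\Lambda$ as before, with one term in $d$ for each block.

**Theorem 3.** *Suppose the $K$ blocks have independent Gaussian estimates with known positive definite covariances.*

*(i) In any dimension, $\Lambda(\theta)$ is stochastically no larger than $\chi^2_{\lceil K/2\rceil}$.*

*(ii) For $K=3$ and every $c>0$, there is an example with scalar blocks in which $P\{\Lambda(\theta)>c^2\}>P(\chi_1^2>c^2)$.*

*(iii) There are examples with scalar blocks in which $P\{\Lambda(\theta)\ge K/10^4\}\to1$ as $K\to\infty$.*

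The proof is in Appendix C. The $\chi^2_1$ bound therefore holds for all such functions exactly when $K\le2$, and the linear growth in part (i) cannot be avoided.

## 4 Analytic Examples

### 4.1 A Product of Two Scalars

We first show that some correction to $\hat\theta\pm z\hat V^{1/2}$ is needed. Take $q(x,y)=xy$, unit variances and $\mu=\nu=\sqrt2$, so that $\theta=2$. Then $s=(\hat\mu+\hat\nu)/\sqrt2\sim N(2,1)$ and $t=(\hat\mu-\hat\nu)/\sqrt2\sim N(0,1)$ are independent. The uncorrected interval with $z=1.96$ lies below $\theta$ when
$$f(s,t)=s^2-t^2+3.92\sqrt{s^2+t^2}<4.$$
On the disc of radius $1.96$, the function $f$ increases in $|s|$ and in $|t|$. Also $f(0.7,0.7)<3.89$ and $f(0.5,1.2)<3.91$. The interval therefore misses $\theta$ on the disjoint events
$$\{|s|\le0.7,\ |t|\le0.7\}\quad\text{and}\quad\{|s|\le0.5,\ 0.7<|t|\le1.2\}.$$
Their probabilities exceed $0.048$ and $0.015$, so the coverage is below $94\%$.

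### 4.2 High-dimensional Inner Products

Now take $q(x,y)=x^Ty$ in $\mathbb R^p$ with identity covariances. The null set for $\theta=0$ is $\{\|x+y\|=\|x-y\|\}$, and so
$$\Lambda(0)^{1/2}=\tfrac12\,\big|\,\|\hat\mu+\hat\nu\|-\|\hat\mu-\hat\nu\|\,\big|.$$
For $p=1$ this equals $\min(|\hat\mu|,|\hat\nu|)$, the familiar joint significance statistic. Theorem 1 permits the critical value $1.96$ for every $p$, whereas projection requires $5.60$ when $p=10$ and $11.15$ when $p=50$.

The inequality can be strict. At $\mu=\nu=0$, the statistic $\Lambda(0)$ converges in distribution to $\chi^2_1/2$ as $p\to\infty$. This is the factor of two in (1).

## 5 Analysis of Indirect Effects with Unknown Variances

We now return to mediation. Let $D$ be a fixed $n\times k$ matrix of rank $k$ whose first column is the treatment and whose other columns are covariates. Let $M$ be the $n\times p$ matrix of mediators, and let $Y$ be the outcome.

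**Assumption 2 (Gaussian linear mediation model).** We have $M=D\Gamma+U$ and $Y=D\gamma+M\nu+e$. The rows of $U$ are independent $N(0,\Sigma)$ vectors, and $e\sim N(0,\sigma^2I_n)$ is independent of $U$. The parameters $\Sigma\succ0$ and $\sigma^2>0$ are unknown, and $m=n-k-p\ge1$.

Let $\mu^T$ be the first row of $\Gamma$, and let $\hat\mu$ and $\hat\nu$ be the least squares estimates. Write $S$ for the residual cross-product matrix of the mediator regression, $\hat\sigma^2$ for the residual mean square of the outcome regression, and $w=[(D^TD)^{-1}]_{11}$. We compute (2) using
$$\hat\Sigma_1=\frac{wS}{m+1},\qquad \hat\Sigma_2=\hat\sigma^2S^{-1}.$$
Let $c_m$ be the $1-\alpha$ quantile of $|Z|/\sqrt{\min(W_1,W_2)}$, where $Z\sim N(0,1)$, $W_1\sim\chi^2_{m+1}/(m+1)$ and $W_2\sim\chi^2_m/m$ are independent. This depends only on $m$ and $\alpha$, and it tends to $z$ as $m\to\infty$.

**Theorem 4.** *Under Assumption 2, $P\{q(\mu,\nu)\in I(c_m)\}\ge1-\alpha$ for every bi-affine $q$ and all values of the parameters.*

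The proof is in Appendix D. For the total indirect effect, $\hat\Sigma_1\hat\Sigma_2$ is a multiple of the identity. Theorem 2(i) is an algebraic statement that also holds for estimated covariances, so it gives the valid closed-form interval
$$\hat\mu^T\hat\nu\ \pm\ \left\{c_m\left(\frac{w\,\hat\nu^TS\hat\nu}{m+1}+\hat\sigma^2\,\hat\mu^TS^{-1}\hat\mu\right)^{1/2}+\frac{c_m^2\,\hat\sigma}{2}\sqrt{\frac{w}{m+1}}\right\}.$$
The first term is the usual delta method half-width, apart from the critical value and the divisor $m+1$. The second is of order $1/n$ when $w$ is of order $1/n$ and $m$ is proportional to $n$, however many mediators there are.

## 6 Discussion

We have shown that the profile likelihood interval for a bilinear function of two independent Gaussian estimates is valid with its textbook critical value, at regular and singular points alike. The key step was to freeze one block at a time, which removes the dimension from the problem without any approximation. The same step gives finite-sample inference for indirect effects with unknown variances.

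Several questions remain. Our guarantee is two-sided, and we do not claim that each tail has probability at most $\alpha/2$. The interval is conservative when the interaction variance $V_{12}$ dominates, as in Section 4.2. We do not know whether $c_m$ can be replaced by a Student quantile, or what the sharp critical value is for three or more blocks. Lastly, it would be useful to extend the argument to sparse models with more mediators than observations.

## Appendix A. Proof of conservativeness of the interval

### A.1 Preliminary Notation

Let $\xi=\Sigma_1^{-1/2}(\hat\mu-\mu)$ and $\eta=\Sigma_2^{-1/2}(\hat\nu-\nu)$, which are independent standard normal vectors. Define
$$h(x,y)=q(\mu+\Sigma_1^{1/2}x,\ \nu+\Sigma_2^{1/2}y)-\theta=\tilde a^Tx+\tilde b^Ty+x^T\tilde Ay,$$
where $\tilde a=\Sigma_1^{1/2}(A\nu+a)$ and $\tilde b=\Sigma_2^{1/2}(A^T\mu+b)$. Then $\|\tilde a\|^2=V_1$ and $\|\tilde b\|^2=V_2$. The statistic $\Lambda(\theta)$ is the squared Euclidean distance from $(\xi,\eta)$ to the set $\{h=0\}$.

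### A.2 Freezing One Block at a Time

Let $u=\tilde a/\|\tilde a\|$, or any fixed unit vector if $\tilde a=0$. Put
$$Z_1=u^T\xi,\qquad \xi_0=\xi-Z_1u,\qquad g=\tilde b+\tilde A^T\xi_0.$$
Let $v=g/\|g\|$, or any fixed unit vector if $g=0$. Put
$$Z_2=v^T\eta,\qquad \eta_0=\eta-Z_2v.$$

**Lemma 1.** *The pair $(Z_1,Z_2)$ is standard normal and independent of $(\xi_0,\eta_0)$. Moreover, for all real $s$ and $t$,*
$$h(\xi_0+su,\ \eta_0+tv)=c_1s+c_2t+c_3st,$$
*where $c_1,c_2,c_3$ are functions of $(\xi_0,\eta_0)$.*

*Proof.* Since $u$ is not random, $Z_1$ is standard normal and independent of $(\xi_0,\eta)$. The pair $(Z_2,\eta_0)$ is a function of $(\xi_0,\eta)$, so $Z_1$ is independent of $(\xi_0,\eta_0,Z_2)$. Given $\xi_0$, the vector $v$ is fixed, so $Z_2$ is standard normal and independent of $\eta_0$. This proves the first claim.

By construction, $\tilde a^T\xi_0=0$ and $g^T\eta_0=0$. Hence $h(\xi_0,\eta_0)=\tilde a^T\xi_0+g^T\eta_0=0$. Expanding $h$ about this point gives the second claim, with $c_1=u^T(\tilde a+\tilde A\eta_0)$, $c_2=\|g\|$ and $c_3=u^T\tilde Av$. ∎

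### A.3 The Planar Problem

**Lemma 2.** *Let $H=\{(s,t):c_1s+c_2t+c_3st=0\}$ for fixed $c_1,c_2,c_3$, and let $Z$ be standard normal in $\mathbb R^2$. Then $P\{\operatorname{dist}(Z,H)>r\}\le2\Phi(-r)$ for all $r>0$.*

*Proof.* If $c_1c_2c_3=0$, then $H$ contains a line through the origin, and the claim follows. Otherwise, after reflecting the axes if necessary, $H=\{f=0\}$, where
$$f(s,t)=(s+s_0)(t+t_0)-s_0t_0,\qquad s_0,t_0>0.$$
Call a point *far* if its distance from $H$ exceeds $r$. Since $0\in H$, no point of norm at most $r$ is far. Fix $\rho>r$, and define $\varepsilon\in(0,\pi/2)$ and $\ell$ by
$$r=\rho\cos\varepsilon,\qquad \ell=\rho\sin\varepsilon.$$
Parametrize the circle of radius $\rho$ by $x(\psi)=-\rho(\sin\psi,\cos\psi)$. The angles at which $x(\psi)$ is more than $r$ from a given line through the origin have measure $4\varepsilon$. By rotational invariance of $Z$, it suffices to show that the far angles have measure at most $4\varepsilon$.

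*Step 1: the branch through the origin.* This branch runs to infinity in both the fourth and the second quadrants. It therefore contains points
$$P_1=\ell(\cos\beta_1,-\sin\beta_1),\qquad P_2=\ell(-\cos\beta_2,\sin\beta_2),$$
with $\beta_1,\beta_2\in(0,\pi/2)$. The equations $f(P_1)=f(P_2)=0$ read
$$t_0\cos\beta_1-s_0\sin\beta_1=\ell\sin\beta_1\cos\beta_1,\qquad s_0\sin\beta_2-t_0\cos\beta_2=\ell\sin\beta_2\cos\beta_2. \tag{4}$$
They imply $\tan\beta_1<t_0/s_0<\tan\beta_2$. Thus $\delta=(\beta_2-\beta_1)/2$ lies in $(0,\pi/4)$.

Since $r^2=\rho^2-\ell^2$, we have $\|x(\psi)-P_j\|\le r$ exactly when $x(\psi)^TP_j\ge\ell^2$. For $j=1$ this means $\sin(\beta_1-\psi)\ge\sin\varepsilon$, and for $j=2$ it means $\sin(\psi-\beta_2)\ge\sin\varepsilon$. Modulo $2\pi$, every far angle therefore lies in one of
$$J_1=(\beta_1-\varepsilon,\ \beta_2+\varepsilon),\qquad J_2=(\beta_2+\pi-\varepsilon,\ \beta_1+\pi+\varepsilon).$$
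These have lengths $2\varepsilon+2\delta$ and $\max(2\varepsilon-2\delta,0)$. If $\delta\le\varepsilon$, the total length is $4\varepsilon$ and we are done.

*Step 2: the other branch.* Suppose that $\delta>\varepsilon$, so that $J_2$ is empty. We show that no $\psi\in[\beta_1+\varepsilon,\beta_2-\varepsilon]$ is far. Removing this interval from $J_1$ leaves measure $4\varepsilon$, as required.

Let $\bar\beta=(\beta_1+\beta_2)/2$. Solving the linear system (4) gives
$$s_0=\frac{\ell\cos\beta_1\cos\beta_2\sin\bar\beta}{\sin\delta},\qquad t_0=\frac{\ell\sin\beta_1\sin\beta_2\cos\bar\beta}{\sin\delta}.$$
For $\beta\in(0,\pi/2)$ we have
$$\sin\delta\,\sin(\beta+\varepsilon)-\sin\varepsilon\,\sin(\beta+\delta)=\sin\beta\,\sin(\delta-\varepsilon)>0.$$
Apply this with $\beta=\beta_1$ and with $\beta=\pi/2-\beta_2$. Since $\sin\psi\ge\sin(\beta_1+\varepsilon)$ and $\cos\psi\ge\cos(\beta_2-\varepsilon)$, we obtain
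$$\frac{\sin\bar\beta}{\sin\psi}\le\frac{\sin\delta}{\sin\varepsilon},\qquad \frac{\cos\bar\beta}{\cos\psi}\le\frac{\sin\delta}{\sin\varepsilon}.$$
It follows that
$$\frac{s_0}{\sin\psi}+\frac{t_0}{\cos\psi}\le\frac{\ell}{\sin\varepsilon}\,(\cos\beta_1\cos\beta_2+\sin\beta_1\sin\beta_2)=\rho\cos2\delta<\rho. \tag{5}$$
Consequently,
$$f\{x(\psi)\}=\rho\sin\psi\cos\psi\left(\rho-\frac{s_0}{\sin\psi}-\frac{t_0}{\cos\psi}\right)>0.$$

On the lines $s=-s_0$ and $t=-t_0$ we have $f=-s_0t_0<0$. By (5), the distances from $x(\psi)$ to these lines are $\rho\sin\psi-s_0$ and $\rho\cos\psi-t_0$. At least one of them is less than $\rho/\sqrt2$, and $\rho/\sqrt2<r$ because $\varepsilon<\delta<\pi/4$. The disc of radius $r$ about $x(\psi)$ thus contains points where $f$ has opposite signs. It must contain a point of $H$, so $x(\psi)$ is not far. ∎

### A.4 Proof of Theorem 1 and Corollary 1

Let $R$ be the distance from $(Z_1,Z_2)$ to the curve $H$ whose coefficients are given by Lemma 1. The map $(s,t)\mapsto(\xi_0+su,\eta_0+tv)$ preserves distances. It sends $(Z_1,Z_2)$ to $(\xi,\eta)$, and it sends $H$ into $\{h=0\}$. Therefore $\Lambda(\theta)\le R^2$. Conditioning on $(\xi_0,\eta_0)$ and applying Lemmas 1 and 2 gives
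$$P(R>c)\le2\Phi(-c), \tag{6}$$
which is the inequality in Theorem 1.

The statement about the infimum follows from Theorem 2(iii), whose proof does not use Theorem 1. If $A=0$, then $V_{12}=0$. Otherwise, let $\|A\nu\|\to\infty$, so that $V_{12}/V\to0$.

For Corollary 1, let $G'=\Omega^{-1/2}(\hat\zeta-\zeta)$, let $G$ be standard normal, and let $L(\cdot)$ denote distance to $\{h=0\}$. On the event $\hat\Omega\succeq(1-\epsilon)^2\Omega$, missing $\theta$ implies $L(G')>(1-\epsilon)z$. Since $L$ is 1-Lipschitz, the definition of the Prokhorov distance gives
$$P\{L(G')>(1-\epsilon)z\}\le P\{L(G)>(1-\epsilon)z-\epsilon\}+\epsilon.$$
Theorem 1 bounds the probability on the right by $2\Phi\{\epsilon-(1-\epsilon)z\}$. Adding the probability of the excluded event completes the proof. ∎

## Appendix B. Proof of the bounds on interval length

*Part (i).* Let $\hat g=(\tilde a+\tilde A\eta,\ \tilde b+\tilde A^T\xi)$, so that $\|\hat g\|^2=\hat V$. The interval $I(c)$ is the range of
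$$\hat\theta+\hat g^T(x,y)+x^T\tilde Ay\qquad\text{over}\qquad\|x\|^2+\|y\|^2\le c^2.$$
The linear term ranges over $[-c\hat V^{1/2},c\hat V^{1/2}]$. The last term is at most $\kappa\|x\|\|y\|\le c^2\kappa/2$ in absolute value.

*Part (ii), upper bound.* We have $E\|\tilde A\eta\|^2=E\|\tilde A^T\xi\|^2=V_{12}$, which gives (1). Combine part (i) with $E\hat V^{1/2}\le(2V)^{1/2}$ and $\kappa^2\le V_{12}\le V$.

*Part (ii), lower bound.* We use standard two-point and mixture arguments (Low, 1997; Ingster and Suslina, 2003). Let $C$ be any valid interval, and work in the coordinates of Appendix A.1, where the parameter of interest is at the origin.

Suppose that $V_1+V_2>0$, and let $e_0$ be the unit vector along $(\tilde a,\tilde b)$. The quadratic part of $h$ takes the same value at $e_0/2$ and $-e_0/2$. At one of these two points, therefore, $|h|\ge(V_1+V_2)^{1/2}/2$. The law of the data at that point is within total variation distance $2\Phi(1/4)-1<0.2$ of the law at the origin. At the origin, $C$ thus contains both values of the estimand with probability at least $1-2\alpha-0.2\ge0.3$. Hence
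$$E|C|\ge0.15\,(V_1+V_2)^{1/2}.$$

Now suppose that $V_{12}>0$. Take a singular value decomposition $\tilde A=\sum_j\sigma_ju_jv_j^T$, and put $\lambda_j^2=\sigma_j/(16V_{12}^{1/2})$. Draw the parameter as $\sum_j\epsilon_j\lambda_j(u_j,v_j)$, with independent uniform signs $\epsilon_j$. The chi-square divergence of the resulting mixture from the law at the origin is
$$\prod_j\cosh(2\lambda_j^2)-1\le\exp\Big(2\sum_j\lambda_j^4\Big)-1=e^{1/128}-1.$$
The total variation distance is therefore less than $0.045$.

At the random parameter, $h$ equals $V_{12}^{1/2}/16$ plus a symmetric random variable. Under the mixture, $\sup C\ge\theta+V_{12}^{1/2}/16$ thus has probability at least $(1-\alpha)/2\ge0.375$. At the origin, this event occurs together with $\theta\in C$ with probability at least $0.375-0.045-0.25=0.08$. Hence
$$E|C|\ge0.005\,V_{12}^{1/2}.$$
The two bounds together give $E|C|\ge0.005\,(V/2)^{1/2}\ge V^{1/2}/300$.

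*Part (iii).* We have $\hat\theta-\theta=\tilde a^T\xi+\tilde b^T\eta+\xi^T\tilde A\eta$, and the last term has variance $V_{12}=o(V)$. So $(\hat\theta-\theta)/V^{1/2}$ converges in distribution to $N(0,1)$. Also $E\|\hat g-(\tilde a,\tilde b)\|^2=2V_{12}=o(V)$, so $\hat V/V\to1$ in probability. Since $\kappa^2/V\to0$, part (i) gives both claims. ∎

## Appendix C. Proofs for more than two blocks

### C.1 The Upper Bound

Group the blocks into $J=\lceil K/2\rceil$ pairs. If $K$ is odd, add a dummy block on which $q$ does not depend. Start with all blocks at their true values, where $q=\theta$.

At step $j$, freeze the earlier pairs at the points already chosen and the later pairs at their true values. As a function of pair $j$, $q$ is then bi-affine and equals $\theta$ at the true value of that pair. Move pair $j$ to the point nearest its estimate at which $q=\theta$, breaking ties lexicographically. Let $R_j^2$ be the squared standardized distance between this point and the estimate.

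The estimate of pair $j$ is independent of the earlier estimates. By Theorem 1, given those estimates, $R_j^2$ is stochastically no larger than $\chi^2_1$. (If the function is constant, $R_j=0$.) The final point satisfies $q=\theta$, so $\Lambda(\theta)\le\sum_jR_j^2$. Replacing $R_J^2,\dots,R_1^2$ in turn by independent $\chi^2_1$ variables can only increase the upper tail of the sum. This proves part (i). ∎

### C.2 Failure for Three Blocks

Take $q=x_1x_2+x_2x_3+x_3x_1$, with unit variances and all three means equal to $1/(2\sqrt3\,\omega)$ for a small $\omega>0$. Center at the mean. Let $s$ be the coordinate along $(1,1,1)/\sqrt3$, and let $t\in\mathbb R^2$ be the orthogonal coordinates. The null set is
$$s+\omega s^2=\omega\|t\|^2/2.$$
It has one sheet in $s\ge0$ and another in $s\le-1/\omega$. The probability of lying within distance $c$ of the second sheet is at most $\Phi(c-1/\omega)=O(\omega^5)$.

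Parametrize the first sheet by the angle of $t$ and by $y\ge0$, where $s=\omega y$ and $\|t\|^2=2y+2\omega^2y^2$. Put
$$G=(1+6\omega^2y+6\omega^4y^2)^{1/2}.$$
At a point $P$ of this sheet, the unit normal is $N=(1+2\omega s,-\omega t)/G$. Direct calculation gives
$$\|P\|^2=2y+3\omega^2y^2,\qquad P^TN=-\omega y/G.$$
The area element, integrated over the angle, is $2\pi G\,dy$. The principal curvatures with respect to $N$ are $\omega/G$ and $\omega/G^3$.

Every point within distance $c$ of the sheet has the form $P+uN$ with $|u|\le c$. For $c\omega\le1/2$, the area formula therefore bounds the probability of this set by $\int_{-c}^c\varphi(u)F(u\omega,\omega^2)\,du$, where
$$F(\epsilon,\lambda)=\int_0^\infty\exp\Big(-y-\tfrac32\lambda y^2+\frac{\epsilon y}{G}\Big)(G-\epsilon)\Big(1-\frac{\epsilon}{G^3}\Big)dy,\qquad G=(1+6\lambda y+6\lambda^2y^2)^{1/2}.$$

For $|\epsilon|\le1/2$ and $0\le\lambda\le1$, each derivative of the integrand is bounded by a polynomial in $y$ times $e^{-y/2}$. We may thus differentiate under the integral sign. Using $G=1+3\lambda y-\frac32\lambda^2y^2+\cdots$, we find $F(\epsilon,0)=1-\epsilon$ and
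$$\partial_\lambda F(\epsilon,0)=(1-\epsilon)^2\int_0^\infty e^{-(1-\epsilon)y}\Big\{\frac{(3+9\epsilon)y}{1-\epsilon}-\big(\tfrac32+3\epsilon\big)y^2\Big\}dy=\frac{3\epsilon}{1-\epsilon},$$
$$\tfrac12\partial_\lambda^2F(0,0)=\int_0^\infty e^{-y}\big(\tfrac98y^4-\tfrac92y^3-\tfrac32y^2\big)dy=-3.$$
Uniformly over $|u|\le c$, this yields
$$F(u\omega,\omega^2)=1-u\omega+3u\omega^3+3(u^2-1)\omega^4+O(\omega^5).$$
The odd terms integrate to zero, and $\int_{-c}^c(u^2-1)\varphi(u)\,du=-2c\varphi(c)$. Therefore
$$P\{\Lambda(\theta)\le c^2\}\le P(\chi^2_1\le c^2)-6c\,\varphi(c)\,\omega^4+O(\omega^5).$$
Taking $\omega$ small enough proves part (ii). ∎

### C.3 Linear Growth in the Number of Blocks

Take $q=\prod_{j=1}^Kx_j$, with independent estimates $X_j\sim N(5,1)$. The function $f(x)=\log\max(|x|,1)$ is 1-Lipschitz, and every point of the null set satisfies $\sum_jf(x_j)\ge K\log5$.

Let $Z$ be standard normal. The average of $f(5+Z)$ and $f(5-Z)$ is at most $\log5-Z^2/50$ when $|Z|\le4$, and at most $\log5+|Z|$ otherwise. Hence
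$$Ef(X_j)\le\log5-\tfrac1{50}E(Z^2;|Z|\le4)+2\varphi(4)<\log5-0.019.$$
By the law of large numbers, $\sum_jf(X_j)\le K(\log5-0.01)$ with probability tending to one. On that event, every point of the null set has $\sum_j|x_j-X_j|\ge0.01K$. The Cauchy–Schwarz inequality gives $\Lambda(\theta)\ge K/10^4$, which proves part (iii). ∎

## Appendix D. Proof of coverage with unknown variances

By normal regression theory, $\hat\mu\sim N(\mu,w\Sigma)$ is independent of $S$, which is Wishart with $n-k$ degrees of freedom and scale $\Sigma$. Given $M$, the variables $\hat\nu\sim N(\nu,\sigma^2S^{-1})$ and $W_2=\hat\sigma^2/\sigma^2\sim\chi^2_m/m$ are independent. This conditional law depends on $M$ only through $S$. It follows that $W_2$ is independent of $S$, and that given $(S,W_2)$, Assumption 1 holds with
$$\Sigma_1=w\Sigma,\qquad\Sigma_2=\sigma^2S^{-1}.$$

Carry out the construction of Appendix A with these matrices. The first direction $u$ depends only on $\Sigma_1$, $\nu$ and $q$, so it is not random. For a fixed unit vector $u$, we have
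$$\big(u^T\Sigma^{1/2}S^{-1}\Sigma^{1/2}u\big)^{-1}\sim\chi^2_{n-k-p+1}$$
(Muirhead, 1982, Theorem 3.2.12). Thus
$$W_1=\big(u^T\Sigma_1^{1/2}\hat\Sigma_1^{-1}\Sigma_1^{1/2}u\big)^{-1}\sim\chi^2_{m+1}/(m+1).$$
This is a function of $S$, so it is independent of $W_2$. The second direction $v$ is random, but $\hat\Sigma_2=W_2\Sigma_2$, so $v^T\Sigma_2^{1/2}\hat\Sigma_2^{-1}\Sigma_2^{1/2}v=1/W_2$ whatever its value.

Let $(s^*,t^*)$ be a point of $H$ nearest to $(Z_1,Z_2)$. By Lemma 1, the parameter value
$$\big(\hat\mu+(s^*-Z_1)\Sigma_1^{1/2}u,\ \ \hat\nu+(t^*-Z_2)\Sigma_2^{1/2}v\big)$$
satisfies $q=\theta$. Its squared distance from $(\hat\mu,\hat\nu)$, computed with the estimated covariances, is
$$\frac{(s^*-Z_1)^2}{W_1}+\frac{(t^*-Z_2)^2}{W_2}\le\frac{R^2}{\min(W_1,W_2)}.$$
The bound (6) holds conditionally on $(S,W_2)$, and $W_1,W_2$ are fixed under this conditioning. Therefore
$$P\{\theta\notin I(c_m)\}\le E\Big[2\Phi\big\{-c_m\sqrt{\min(W_1,W_2)}\big\}\Big]=\alpha,$$
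by the definition of $c_m$. ∎
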